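# Scattering below the ground state for the fourth-order NLS without symmetry in dimensions one to ten

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $H^2$ solution of the focusing intercritical biharmonic NLS below the ground state scatters when $1\le d\le10$. No symmetry is assumed. This was known only for $d\ge2$ and critical regularity $s_c\ge1/2$. The main ingredient is a new form of the sharp Gagliardo–Nirenberg inequality: with the same best constant, $\|\Delta u\|_2^2$ can be replaced by the kinetic term of the interaction virial identity. For $d\ge11$ we obtain the sharp threshold when $s_c\ge0.47$, and a dimension-independent fraction of it for all $s_c$.

## 1. Introduction

Consider
$$i\partial_tu-\Delta^2u=-|u|^{p-1}u,\qquad u(0)=u_0\in H^2(\mathbb R^d),\tag{1}$$
and let $s_c=\frac d2-\frac4{p-1}$. The equation is *intercritical* if $0<s_c<2$. Set
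$$q=p+1,\qquad k=\frac q2=1+\frac4{d-2s_c},\qquad \theta=\frac d4\Big(1-\frac1k\Big)=\frac d{d+4-2s_c},$$
$$M(u)=\|u\|_2^2,\qquad D(u)=\|\Delta u\|_2^2,\qquad N(u)=\theta\|u\|_q^q .$$
The action and the virial functional are
$$S_\omega=\frac\omega2M+\frac12D-\frac{N}{2k\theta},\qquad K=2(D-N).$$
In the intercritical case, the action of a ground state $Q_\omega$ of $\Delta^2Q+\omega Q=|Q|^{p-1}Q$ is (see [K, §1])
$$S_\omega^*:=S_\omega(Q_\omega)=\inf\{S_\omega(f):f\ne0,\ K(f)=0\}.\tag{2}$$
We say that $u_0$ *scatters* if its solution is global and $e^{it\Delta^2}u(t)$ converges in $H^2$ as $t\to\pm\infty$. The problem is whether $u_0$ scatters whenever
$$S_\omega(u_0)<S_\omega^*\ \text{ for some }\omega>0,\qquad K(u_0)\ge0.\tag{3}$$
The standing wave $e^{i\omega t}Q_\omega$ shows that this threshold cannot be raised.

### Previous results

- Guo [G] and Dinh [D] proved scattering under (3) for radial data and $d\ge2$.
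- Komada [K] extended this to data invariant under a subgroup $G\subset\mathbb R/2\pi\mathbb Z\times O(d)$ with $\inf_{|x|=1}\#Gx\ge4^{2/(p-1)}$. For general data he proved scattering when $K(u_0)\ge0$ and $S_\omega(u_0)\le4^{-2/(p-1)}S_\omega^*$, adapting a mass-critical argument of Pausader and Shao [PS].
- Inui, Komada and Nishimura [IKN] proved scattering under (3) without symmetry for $d\ge2$ and $s_c\ge\frac12$. They also allow a term $\mu\Delta u$, $\mu\geq 0$, which we do not treat. They list the cases $d=1$ and $0<s_c<\frac12$ as open.

### New results

**Theorem 1.** *Let $1\le d\le10$ and let (1) be intercritical. Every $u_0\in H^2(\mathbb R^d)$ satisfying (3) scatters.*

**Theorem 2.** *Let $d\ge11$ and let (1) be intercritical.*

1. *If $s_c\ge0.47$, every $u_0$ satisfying (3) scatters.*
2. *Every $u_0$ with $K(u_0)\ge0$ and $S_\omega(u_0)\le\frac25S_\omega^*$ scatters.*
3. *If $\inf_{|x|=1}\#Gx\ge3$, every $G$-invariant $u_0$ satisfying (3) scatters.*

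In the range $s_c<\frac12$ left open by [IKN], the constant $4^{2/(p-1)}$ of [K] exceeds $4^{(d-1)/4}$. Parts 2 and 3 therefore replace constants that are exponential in $d$ by absolute ones. We do not settle the sharp threshold for general data when $d\ge11$ and $s_c<0.47$.

Theorem 1 follows from a functional inequality. With the unitary Fourier transform, put
$$P(u)=\int\xi|\hat u|^2d\xi,\qquad J(u)=\int|\xi|^2\xi\,|\hat u|^2d\xi,\qquad T=D-\frac{P\cdot J}{M}.$$
Let $\mathcal C$ be the best constant in the Gagliardo–Nirenberg inequality $\|u\|_q^{2/\theta}M^{1-1/\theta}\le\mathcal CD$, and define
$$\Lambda(u)=\mathcal C^{-1}\|u\|_q^{2/\theta}M(u)^{1-1/\theta}.$$
The sharp Gagliardo–Nirenberg inequality then reads $\Lambda\le D$.

**Theorem 3.** *Let $1\le d\le10$, $1<p<\infty$ and $0\le s_c\le\frac12$. Then $\Lambda(u)\le T(u)$ for every nonzero $u\in H^2(\mathbb R^d)$.*

Multiplying $u$ by a plane wave, as in [PS, K], gives $\Lambda\le4T$. To remove the factor $4$ we apply the sharp inequality to all the real functions $\operatorname{Re}(e^{i\phi}u)$ and average over $\phi$. This averaging is the classical device for complexifying $L^q$ estimates. Here it gives a gain that measures how far $u$ is from being real. Explicit, non-sharp Sobolev bounds then show that the gain dominates the loss. We need neither the value of $\mathcal C$ nor uniqueness or symmetry of ground states.

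Some restriction on $d$ in Theorem 3 is necessary (§7), although we do not claim that $10$ is optimal. All decimals below are evaluations of displayed formulas, rounded in the safe direction.

## 2. From Theorem 3 to scattering

Let (1) be intercritical, fix $\omega>0$, and put
$$\mathcal W=\{f\in H^2\setminus\{0\}:S_\omega(f)<S_\omega^*,\ K(f)\ge0\}.$$
By (2), $K>0$ on $\mathcal W$. The set $\mathcal W$ is bounded in $H^2$, because on it
$$\tilde S:=S_\omega-\frac K{4k\theta}=\frac\omega2M+\frac{s_c}dD\le S_\omega.$$

Let $L^*$ be the supremum of those $L$ for which the solutions with $S_\omega(u_0)\le L$ and $K(u_0)\ge0$ are uniformly bounded in $L_t^{q_1}L_x^q$, where $q_1=\frac{4(p^2-1)}{8-(d-4)(p-1)}$. We use the following reduction of Kenig–Merle type.

**Proposition A** ([K, Propositions 2.6 and 4.3, Lemma 3.2]; see also [IKN, Lemma 3.1]). *We have $0<L^*\le S_\omega^*$. Every $u_0$ with $S_\omega(u_0)<L^*$ and $K(u_0)\ge0$ scatters. If $L^*<S_\omega^*$, there are a global solution $u(t)\in\mathcal W$ with $S_\omega(u)=L^*$ and a function $x(t)$ such that $\{u(t,\cdot+x(t)):t\in\mathbb R\}$ is precompact in $H^2$.*

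Write $x=(x_1,x_\perp)$ and, for $d\ge2$,
$$b(f)=\|\partial_1\nabla_\perp f\|_2^2,\qquad c(f)=\|\Delta_\perp f\|_2^2.$$
The next lemma combines the interaction virial identity of [PS, K] with the transverse one of [P, IKN].

**Lemma 4.** *Suppose $L^*<S_\omega^*$. Then the set $\mathcal W\cap\{S_\omega=L^*\}$ contains a function with $T\le N$. If $d\ge2$, it also contains a function with $b+c\le\frac{d-1}dN$.*

*Proof.* Take $u$ from Proposition A, rotated so that the conserved vector $P(u)$ is parallel to $e_1$. Fix a coordinate $l$ and put
$$\pi_l=\operatorname{Im}(\bar u\,\partial_lu),\qquad j_l=\operatorname{Im}(\partial_l\bar u\,\Delta u),\qquad \tau_l=\operatorname{Re}(\Delta\bar u\,\partial_l^2u)-\tfrac\theta d|u|^q .$$
For smooth $\varphi=\varphi(x_l)$, bounded together with its derivatives, integration by parts gives
$$\frac d{dt}\int\varphi|u|^2=4\int\varphi'j_l+2\operatorname{Im}\int\varphi''\bar u\Delta u,$$
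$$\frac d{dt}\int\varphi\pi_l=4\int\varphi'\tau_l+\operatorname{Re}\int\Delta\bar u\,(4\varphi''\partial_lu+\varphi'''u).$$
These identities are justified by mollification, since $u\in C_tH^2\cap L^1_{t,\rm loc}W^{2,q}$ by [K, Proposition 2.3].

Take $\varphi(s)=R\chi(s/R)$, where $\chi\in C_c^\infty(\mathbb R)$ and $\chi(s)=s$ on $[-1,1]$. The quantity
$$I(t)=\iint\varphi(x_l-y_l)\,|u(t,y)|^2\pi_l(t,x)\,dx\,dy$$
is $O(R)$. By precompactness, as $R\to\infty$ we have, uniformly in $t$,
$$\begin{aligned}I'(t)&=4\iint\varphi'(x_l-y_l)\big[|u(y)|^2\tau_l(x)-j_l(y)\pi_l(x)\big]dx\,dy+O(R^{-1})\\&=4M\Big(\|\partial_l\nabla u\|_2^2-\frac Nd-\frac{P_lJ_l}M\Big)+o(1).\end{aligned}$$
So the last bracket has long-time average zero. Summing over all $l$, or over $l\ge2$, shows that $T-N$ and $b+c-\frac{d-1}dN$ have average zero.

Both functionals are continuous on the closure of the translated orbit, which is a compact subset of $\mathcal W\cap\{S_\omega=L^*\}$. Hence each has a nonpositive minimum there. ∎

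The following is a variant of [K, Lemma 3.3].

**Lemma 5.** *For $f\in\mathcal W$ we have $N(f)\le\big(S_\omega(f)/S_\omega^*\big)^{(p-1)/2}\Lambda(f)$.*

*Proof.* Choose $\phi$ with $\Lambda(\phi)\ge(1-\eta)D(\phi)$. Multiply and dilate it so that $M(\phi)=M(f)$ and $D(\phi)=\Lambda(f)\le D(f)$. Then $N(\phi)\ge(1-\eta)^{k\theta}N(f)$.

Let $\lambda^{p-1}=D(\phi)/N(\phi)$, so that $K(\lambda\phi)=0$. By (2),
$$S_\omega^*\le\lambda^2\tilde S(\phi)\le\lambda^2S_\omega(f).$$
Thus $N(\phi)\le(S_\omega(f)/S^*_\omega)^{(p-1)/2}\Lambda(f)$. Let $\eta\to0$. ∎

*Proof of Theorem 1, assuming Theorem 3.* The case $s_c\ge\frac12$ is the result of [IKN], and is reproved in §6. Let $s_c<\frac12$. Lemma 5 and Theorem 3 give $N<\Lambda\le T$ on $\mathcal W$. Lemma 4 then forces $L^*=S_\omega^*$, and Proposition A gives scattering. ∎

## 3. Averaging over the phase

In §§3–5 we assume $0\le s_c\le\frac12$. Thus
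$$1+\tfrac4d\le k\le1+\tfrac4{d-1},\qquad \tfrac d{d+4}\le\theta\le\tfrac d{d+3},\qquad k\theta=\tfrac d4(k-1)\ge1 .$$
There is no upper bound on $k$ when $d=1$.

Let $H=\theta D+(1-\theta)M$, and suppose $M(w)=D(w)=1$. Multiply $w$ by the constant phase that maximizes $H(\operatorname{Re}w)$. Then $w=w_1+iw_2$, where $w_1,w_2$ are real and $H$-orthogonal, and
$$H(w_1)=\frac{1+r}2,\qquad H(w_2)=\frac{1-r}2,\qquad 0\le r\le1.$$
Put $z=1-r^2$.

**Lemma 6.** *For $d\le10$ we have $\Lambda(w)\le1-\kappa_dz/4$, where*
$$\kappa_1=3,\quad\kappa_2=2,\quad\kappa_3=\tfrac85,\quad\kappa_4=\tfrac{14}{11},\quad\kappa_d=\tfrac{24}{5d}\ \ (5\le d\le10).$$

*Proof.* Let $f_\phi=w_1\cos\phi+w_2\sin\phi$. The Gagliardo–Nirenberg and Young inequalities give
$$\|f_\phi\|_q^q\le\mathcal C^{k\theta}H(f_\phi)^k=\mathcal C^{k\theta}\Big(\frac{1+r\cos2\phi}2\Big)^k.$$
Define
$$F(x)=\frac1{2\pi}\int_0^{2\pi}(1+\sqrt x\cos\phi)^k\,d\phi=\sum_{j\ge0}\binom k{2j}\binom{2j}j\frac{x^j}{4^j}.$$
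At each point of $\mathbb R^d$, the average of $|f_\phi|^q$ over $\phi$ is $2^{-k}F(1)|w|^q$. Therefore
$$\Lambda(w)\le\big(F(r^2)/F(1)\big)^{4/(d(k-1))}.\tag{4}$$
The exponent is at most $1$.

*Case $5\le d\le10$.* Here $\frac75\le k\le2$, so all Taylor coefficients of $F$ are nonnegative. Hence $F$ is convex and $F(1)\ge1+k(k-1)/4$. It follows that
$$\frac{F(r^2)}{F(1)}\le1-\frac{k(k-1)}{4+k(k-1)}z\le1-\frac3{10}(k-1)z.$$
The last step amounts to $(3k-4)(k-3)\le0$. Now use (4) and Bernoulli's inequality.

*Case $d=3,4$.* Here $2\le k\le3$, so the coefficients with $j\ge2$ are nonpositive and $F$ is concave. Let $W_k$ be the mean of $(1+\cos\phi)^k$. Wallis' recursion $W_{k-1}=\frac k{2k-1}W_k$ gives
$$F'(1)=\frac k2(W_k-W_{k-1})=\frac{k(k-1)}{2(2k-1)}F(1).$$
The tangent line at $1$ and Bernoulli's inequality yield $\Lambda\le1-\frac{2k}{d(2k-1)}z$. Use $k\le3$ for $d=3$ and $k\le\frac73$ for $d=4$.

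*Case $d=1,2$.* Here $k\ge3$. Since $F={}_2F_1(-\frac k2,\frac{1-k}2;1;x)$, the function $Y=F'/F$ satisfies
$$x(1-x)(Y'+Y^2)+\big(1+(k-\tfrac32)x\big)Y=\frac{k(k-1)}4 .$$
For $Y_0=\frac{k-1}{2(1+x)}$ the left side equals
$$\frac{k-1}4\Big(k-\frac1{1+x}-\frac{(k-3)(1-x)}{(1+x)^2}\Big)<\frac{k(k-1)}4.$$
Also $Y(0)>Y_0(0)$. At a first point of contact in $(0,1)$ we would have $Y'\le Y_0'$, contradicting these two displays. So $Y>Y_0$ on $[0,1)$. Integrating over $[r^2,1]$ and using (4) gives $\Lambda\le(1-z/2)^{2/d}$, which implies the claim. ∎

Next we bound $z$ from below. Put
$$m=P_1(w),\qquad\sigma=\|\nabla w\|_2^2<1,\qquad v=\|\partial_1w\|_2^2,\qquad\varepsilon=1-\sigma^2,$$
$$\alpha=1-\theta,\qquad\beta=2\sqrt{\theta(1-\theta)},\qquad R=\frac\alpha v+\frac\beta\varepsilon .$$

**Lemma 7.** *If $J_1(w)=0$, then*
$$m^2\le\varepsilon v,\qquad 1-r\ge\frac{m^2R}{1+\sqrt{1-m^2/(\varepsilon v)}},\qquad z\ge m^2R.\tag{5}$$

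*Proof.* Since $J_1(w)=0$, for every real $\lambda$ we have
$$m=2\langle(1+\lambda\Delta)w_1,\partial_1w_2\rangle=-2\langle\partial_1w_1,(1+\lambda\Delta)w_2\rangle.\tag{6}$$
Note that $\|(1+\sigma\Delta)w\|_2^2=\varepsilon$. Define $a_1,a_2\in[0,1]$ by
$$\|\partial_1w_1\|_2^2=a_1v,\qquad\|(1+\sigma\Delta)w_1\|_2^2=a_2\varepsilon,$$
and let $y=m^2/(\varepsilon v)$. Cauchy–Schwarz in (6) with $\lambda=\sigma$ gives $y\le4a_2(1-a_1)$ and $y\le4a_1(1-a_2)$. So $a=\max(a_1,a_2)$ satisfies $y\le4a(1-a)$. Hence $y\le1$ and $2a\le1+\sqrt{1-y}$.

With $\lambda_0=\sqrt{\theta/(1-\theta)}$ we have the identity
$$H(w_2)=\alpha\|(1+\lambda_0\Delta)w_2\|_2^2+\beta\|\nabla w_2\|_2^2 .$$
Apply the second formula in (6) with $\lambda=\lambda_0$ and the first with $\lambda=\sigma$. This gives $4aH(w_2)\ge m^2R$, and the second claim follows.

With $h=1-\sqrt{1-y}$ and $A=\alpha\varepsilon+\beta v$, that claim reads $1-r\ge Ah$. Since $x(2-x)$ increases on $[0,1]$,
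$$z\ge Ah(2-Ah)=m^2R\,\frac{2-Ah}{2-h}.\tag{7}$$
Finally, $A\le\alpha(1-\sigma^2)+\beta\sigma\le\alpha+\beta^2/(4\alpha)=1$, which gives the third claim. ∎

## 4. Explicit Sobolev bounds

Testing with a Gaussian, and noting that $k^{-2/(k-1)}$ increases with $k$, gives
$$\mathcal C\ge\frac{4\,k^{-2/(k-1)}}{\pi^2d(d+2)}\ge\mathcal G_d:=\frac{4\,(1+4/d)^{-d/2}}{\pi^2d(d+2)}.\tag{8}$$
If $M(w)=1$, then
$$\|w\|_q^{2/\theta}=\Big(\int|w|^{q-2}\,|w|^2dx\Big)^{8/(d(q-2))}\quad\text{is nondecreasing in }q.\tag{9}$$

We use three classical sharp inequalities.

- **Sobolev** [T]. For $n\ge3$ and $2^*=\frac{2n}{n-2}$, we have $\|\phi\|_{2^*}^2\le\Sigma_n\|\nabla\phi\|_2^2$ on $\mathbb R^n$, where $\Sigma_n=\frac1{\pi n(n-2)}\big(\Gamma(n)/\Gamma(n/2)\big)^{2/n}$.
- **Hausdorff–Young** [B]. On $\mathbb R^2$, for $q\ge2$, we have $\|\phi\|_q\le(q'/2\pi)^{1/q'}(2\pi/q)^{1/q}\|\hat\phi\|_{q'}$.
- **Sz.-Nagy** [N]. On $\mathbb R$, we have $\|\psi\|_4^4\le3^{-1/2}\|\psi'\|_2\|\psi\|_2^3$.

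For $\varrho>2$, put $\gamma=(\varrho+2)/4$ and $\mu_\varrho=\gamma^2/(2\gamma-1)=(\varrho+2)^2/(8\varrho)$. Integration by parts gives
$$\|\nabla|\phi|^\gamma\|_2^2\le-\mu_\varrho\operatorname{Re}\int|\phi|^{2\gamma-2}\bar\phi\,\Delta\phi.$$
Applying Sobolev's inequality to $|\phi|^\gamma$, as in Moser iteration, we get
$$\|\phi\|_{2^*\gamma}^{2\gamma}\le\Sigma_n\mu_\varrho\|\phi\|_\varrho^{2\gamma-1}\|\Delta\phi\|_2 .\tag{10}$$
By density, it suffices to do such computations for Schwartz functions.

**Lemma 8.** *Let $M(w)=D(w)=1$ and $\sigma_0=\sigma-m^2$. Then*
$$\Lambda(w)\le\begin{cases}17\,\sigma_0^2,&d=1,\\ 8.7\,\sigma_0^2,&d=2,\\ 4.4\,\sigma_0^2,&d=3,\\ 2.13\,\sigma_0^{3/2},&d=4,\ \text{provided }\sigma_0\le0.48.\end{cases}$$

*Proof.* The function $f=e^{-imx_1}w$ has $|f|=|w|$ and $\|\nabla f\|_2^2=\sigma_0$.

For $d=1$, (9) gives $\mathcal C\Lambda\le\|f\|_\infty^8\le\sigma_0^2$, and $1/\mathcal G_1<17$.

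For $d=3$, (9) gives $\mathcal C\Lambda\le\|f\|_6^4\le\Sigma_3^2\sigma_0^2$, and $\Sigma_3^2/\mathcal G_3<4.4$.

For $d=2$, let $k'=k/(k-1)=1/(2\theta)$. Hölder's inequality with the weight $|\xi|^2+(k'-1)\sigma_0$ gives $\|\hat f\|_{q'}^{2k'}\le\pi k^{k'}\sigma_0$. Combine this with Hausdorff–Young and the first bound in (8). Since $3\le k\le5$,
$$\sqrt\Lambda\le\sqrt2\,k^{k'}(1+1/k')^{-(k'+1)}\sigma_0\le\sqrt2\cdot5^{5/4}(3/5)^{5/2}\sigma_0<\sqrt{8.7}\,\sigma_0 .$$

For $d=4$ we have $\|w\|_4^2\le\Sigma_4\sigma_0$, where $\Sigma_4^2=3/(32\pi^2)$. Inequality (10) with $\varrho=4$ gives $\|w\|_6^3\le\frac98\Sigma_4\|w\|_4^2$. By Hölder's inequality, $\|w\|_q^q\le(\Sigma_4\sigma_0)^2(\frac98\Sigma_4)^{2k-4}$. The first bound in (8) now gives
$$\Lambda\le\frac{729}{1024}\Big(\frac89k\sigma_0\Big)^{2/(k-1)}\le\frac{729}{1024}\Big(\frac{56}{27}\sigma_0\Big)^{3/2}\le2.13\,\sigma_0^{3/2}.$$
Here we used $k\le\frac73$ and $\frac{56}{27}\sigma_0<1$. ∎

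**Lemma 9.** *Let $d\ge5$ and $n=d-1$. Put*
$$B_d=\frac{\Sigma_n^n\,\mu^{d-5}}{3\,\mathcal G_d^{d/2}},\qquad\mu=\begin{cases}1+\frac1{n(n-2)},&d\le10,\\[2pt] 1+\frac4{n(n+4)},&d\ge11.\end{cases}$$
*If $M(w)=1$ and $\sigma_\perp=\|\nabla_\perp w\|_2^2$, then*
$$\Lambda(w)^{d/2}\le\big(\|w\|_q^{2/\theta}/\mathcal G_d\big)^{d/2}\le B_d\,\sigma_\perp^3\,b\,c^{(d-5)/2}.\tag{11}$$

*Proof.* Let $q_*=2+8/n\ge q$ and $\nu=2-8/n\geq0$. We claim that on $\mathbb R^n$
$$\|\phi\|_{q_*}^{q_*}\le\Sigma_n^2\mu^\nu\|\nabla\phi\|_2^{16/n}\|\Delta\phi\|_2^\nu.\tag{12}$$
For $d\le10$ take $\varrho=2^*$ and $a=q_*$. For $d\ge11$ take $\varrho=q_*$ and $a=2\gamma\nu+16/n$. In both cases $\mu_\varrho=\mu$ and $a\ge2\gamma\nu$, and
$$\frac a{q_*}=\frac{2\nu}{2^*}+\frac{a-2\gamma\nu}{2^*}.$$
So Hölder's inequality gives $\|\phi\|_{q_*}^a\le\|\phi\|_{2^*\gamma}^{2\gamma\nu}\|\phi\|_{2^*}^{a-2\gamma\nu}$. Inserting (10), we obtain in both cases
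$$\|\phi\|_{q_*}^{q_*}\le(\Sigma_n\mu\|\Delta\phi\|_2)^\nu\|\phi\|_{2^*}^{16/n}.$$
Sobolev's inequality now gives (12).

Apply (12) to each slice $w(x_1,\cdot)$, and let $\psi(x_1)=\|\nabla_\perp w(x_1,\cdot)\|_2$. Then $\|\psi\|_2^2=\sigma_\perp$ and $\|\psi'\|_2^2\le b$. Hölder's inequality in $x_1$ and Sz.-Nagy's inequality give
$$\|w\|_{q_*}^{q_*}\le\Sigma_n^2\mu^\nu\Big(\int\psi^4\Big)^{4/n}c^{1-4/n}\le\Sigma_n^2\mu^\nu\Big(\frac{b\sigma_\perp^3}3\Big)^{2/n}c^{1-4/n}.$$
Raise this to the power $n/2$. By (9), $\|w\|_q^{d/\theta}\le\|w\|_{q_*}^{d+3}$, and $d+3=nq_*/2$. ∎

If also $D(w)=1$, then $b+c=\int|\xi|^2|\xi_\perp|^2|\hat w|^2\le\sqrt c$. Hence
$$b\,c^{(d-5)/2}\le\max_{0\le x\le1}x^{d-4}(1-x)=\frac{(d-4)^{d-4}}{(d-3)^{d-3}}.$$
So (11) implies
$$\sigma_\perp\ge\rho_d\,\Lambda(w)^{d/6}\tag{13}$$
with the following constants.

| $d$ | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|
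| $B_d\le$ | 82.2 | 82.3 | 84.3 | 87.4 | 91.2 | 95.3 |
| $\rho_d$ | 0.365 | 0.434 | 0.482 | 0.518 | 0.547 | 0.570 |

## 5. Proof of Theorem 3

### 5.1. Reduction

Rotate so that $P(u)$ is parallel to $e_1$. Choose $X\in\mathbb R$ minimizing $D(e^{-iXx_1}u)$, and let $w=e^{-iXx_1}u$. Then $J_1(w)=0$ and $\Lambda(w)=\Lambda(u)=:\Lambda$.

The functionals $\Lambda$ and $T$ have the same homogeneities, so we may assume $M(w)=D(w)=1$. We use the notation of §3, and put
$$g=\sigma+2v,\qquad G=\frac{g^2}{g-3m^2}.$$
By (5), $3m^2/\varepsilon\le3v\le g\le3\sigma$. Hence $g-3m^2\ge\sigma^2g>0$ and
$$G\le3/\sigma.\tag{14}$$

Expanding in $X$ gives
$$P_1(u)=X+m,\quad J_1(u)=Xg+3X^2m+X^3,\quad D(u)=1+2X^2g+4X^3m+X^4.$$
Consequently
$$T(u)=1-Xmg+X^2(g-3m^2)\ge1-\tfrac14m^2G .$$

Suppose, for a contradiction, that $\Lambda>T(u)$. Then
$$\Lambda>1-\tfrac14m^2G,\tag{15}$$
and in particular $m\ne0$. By Lemma 6, we reach a contradiction once we show
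$$m^2G\le\kappa_dz.\tag{16}$$

Since $\sigma_0=\sigma-m^2\ge\sigma-\varepsilon\sigma=\sigma^3$, (14) and (15) give
$$\Lambda>1-\frac{3m^2}{4\sigma}=\frac14+\frac{3\sigma_0}{4\sigma}\ge\frac14+\frac34\sigma_0^{2/3}.\tag{17}$$

### 5.2. Dimensions $d\le4$

The quotient of each bound in Lemma 8 by $\frac14+\frac34\sigma_0^{2/3}$ increases with $\sigma_0$. It is less than $1$ at the value in the first row below. So (17) gives that row. The other two rows follow from the range of $\theta$.

| $d$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\sigma_0>$ | 0.12 | 0.25 | 0.38 | 0.48 |
| $\alpha\ge$ | 3/4 | 3/5 | 1/2 | 3/7 |
| $\beta\ge$ | 0.8 | 0.94 | 0.98 | 0.989 |

By (5), inequality (16) holds if $R/G\ge1/\kappa_d$.

The function $g\mapsto g^2/(g-3m^2)$ is convex on $[3m^2/\varepsilon,3\sigma]$. Using $m^2\sigma_0\le\sigma^2/4$ and $\sigma^2\varepsilon\le\frac14$, we get
$$G\le\max\Big(\frac{3m^2}{\varepsilon\sigma^2},\frac{3\sigma^2}{\sigma_0}\Big)\le\frac3{4\sigma_0\varepsilon}.\tag{18}$$
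Since $R\ge\alpha/\sigma+\beta/\varepsilon$, (14) and (18) give
$$R/G\ge\tfrac13(\alpha+4\beta\sigma_0).$$
For $d=1,2,3$ this exceeds $\frac13,\frac12,\frac58$ respectively, as required.

For $d=4$ we distinguish two cases. If $\sigma^2\le\frac12$, then (18) gives
$$R/G\ge\frac{\sigma_0}3(\sqrt8\,\alpha+4\beta)\ge\frac{4.95\,\sigma_0}3.$$
If $\tau:=\sigma^2-\frac12\ge0$, then $g\ge6m^2$. In that range $G$ increases with $g$, so $G\le3\sigma^2/\sigma_0$. Therefore
$$\frac RG\ge\frac{\sigma_0}3\Big(\frac{3/7}{\sigma^3}+\frac{0.989}{\sigma^2\varepsilon}\Big)\ge\frac{\sigma_0}3\Big(\frac37\sqrt8\,(1-3\tau)+0.989(4+16\tau^2)\Big)\ge\frac{4.95\,\sigma_0}3 .$$
In both cases $R/G\ge0.792>\frac{11}{14}$.

### 5.3. Dimensions $5\le d\le10$

Suppose we know that $\sigma_\perp\ge t>0$. Put
$$\bar v=\frac{g-t}3,\qquad\bar\varepsilon=1-(t+\bar v)^2,\qquad U=1.49-1.4t.$$
Since $g=\sigma_\perp+3v$, we have $\bar v\ge v$ and $t+\bar v\le\sigma$, so $\bar\varepsilon\ge\varepsilon$. The tangent lines to $1-x^2$ at $0.7$ and $0.8$ give
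$$\bar\varepsilon\le U-1.4\bar v,\qquad\bar\varepsilon\le1.64-1.6(t+\bar v).\tag{19}$$

**Step 1: a lower bound for $\sigma_\perp$.** By (5) and (19), $m^2\le\bar\varepsilon\bar v\le U^2/5.6$. By the arithmetic–geometric mean inequality,
$$\frac1G\ge\frac{g-3\bar\varepsilon\bar v}{g^2}=\frac t3+\frac g9+\frac{9t-4t^3}{9g^2}\ge\frac t3+\Big(\frac{9t-4t^3}{108}\Big)^{1/3}.$$
So by (15), $\sigma_\perp\ge t$ implies
$$\Lambda>\ell(t):=1-\frac{(1.49-1.4t)^2}{22.4}\Big[\frac t3+\Big(\frac{9t-4t^3}{108}\Big)^{1/3}\Big]^{-1}.$$
By (13), this in turn implies $\sigma_\perp\ge\rho_d\,\ell(t)^{d/6}$ whenever $\ell(t)>0$.

To start, (17) and (13) give $\sigma_\perp\ge\rho_d4^{-d/6}>0.05$. We then iterate with the following values.

| $t$ | 0.05 | 0.17 | 0.29 | 0.32 | 0.38 | 0.42 | 0.46 | 0.49 | 0.51 |
|---|---|---|---|---|---|---|---|---|---|
| $\ell(t)\ge$ | 0.49 | 0.764 | 0.862 | 0.879 | 0.906 | 0.920 | 0.933 | 0.941 | – |

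Let $t_5,\dots,t_{10}=0.32,\ 0.38,\ 0.42,\ 0.46,\ 0.49,\ 0.51$. For each listed $t<t_d$, the number $\rho_d\ell(t)^{d/6}$ exceeds the next listed value of $t$. Hence $\sigma_\perp\ge t_d$.

**Step 2: comparing gain and loss.** Take $t=t_d$, and put
$$\bar\alpha=\frac3{d+3}\le\alpha,\qquad\bar\beta=\frac{2\sqrt{3d}}{d+3}\le\beta,\qquad\bar R=\frac{\bar\alpha}{\bar v}+\frac{\bar\beta}{\bar\varepsilon},\qquad h=1-\sqrt{1-\frac{m^2}{\bar\varepsilon\bar v}} .$$
Passing to the barred quantities decreases the lower bound for $1-r$ in (5). So (7) holds for them too. Moreover $2\bar\alpha\le\bar\beta$ and $\bar\varepsilon\le2(1-t-\bar v)$, so $\bar\alpha\bar\varepsilon+\bar\beta\bar v\le\bar\beta(1-t)$. Thus, for any $A_d\ge\bar\beta(1-t)$,
$$z\ge m^2\bar R\,\frac{2-A_dh}{2-h}.\tag{20}$$

Let $\delta\in(0,1)$ satisfy $9(U-\delta)^2\le16.8\,\delta t$. This is the discriminant condition for $3x(U-1.4x)\le\delta(t+3x)$ to hold for all real $x$. By (19), $3\bar\varepsilon\bar v\le\delta g$. Since $m^2=\bar\varepsilon\bar v\,h(2-h)$, we obtain
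$$G\le\frac g{1-\delta h(2-h)}.\tag{21}$$

By Cauchy–Schwarz, $\bar R\,(\bar\varepsilon+0.6\bar v)\ge\big(\sqrt{0.6\bar\alpha}+\sqrt{\bar\beta}\big)^2$. By (19),
$$g(\bar\varepsilon+0.6\bar v)\le(t+3\bar v)(1.64-1.6t-\bar v)\le\frac{(4.92-3.8t)^2}{12}.$$
Therefore
$$\frac g{\bar R}\le\Gamma_d:=\frac{(4.92-3.8t)^2}{12\big(\sqrt{0.6\bar\alpha}+\sqrt{\bar\beta}\big)^2}.\tag{22}$$

Finally, $\frac h{2-h}\ge\frac h2+\frac{h^2}4$ on $[0,1]$. For $A_d\le1$, minimizing the resulting quadratic in $h$ gives
$$\begin{aligned}\frac{2-A_dh}{2-h}\big(1-\delta h(2-h)\big)&=1+(1-A_d)\frac h{2-h}-\delta h(2-A_dh)\\&\ge f_d:=1-\frac{(4\delta+A_d-1)^2}{4(1-A_d+4\delta A_d)}.\end{aligned}$$
Together with (20)–(22), this shows $z\ge m^2G\,f_d/\Gamma_d$. The following choices of $A_d$ and $\delta$ satisfy the conditions above.

| $d$ | $t_d$ | $A_d$ | $\delta$ | $f_d\ge$ | $\kappa_df_d\ge$ | $\Gamma_d\le$ |
|---|---|---|---|---|---|---|
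| 5 | 0.32 | 0.66 | 0.50 | 0.585 | 0.561 | 0.538 |
| 6 | 0.38 | 0.59 | 0.42 | 0.712 | 0.569 | 0.501 |
| 7 | 0.42 | 0.54 | 0.37 | 0.793 | 0.543 | 0.483 |
| 8 | 0.46 | 0.49 | 0.33 | 0.858 | 0.514 | 0.462 |
| 9 | 0.49 | 0.45 | 0.29 | 0.913 | 0.486 | 0.449 |
| 10 | 0.51 | 0.42 | 0.27 | 0.939 | 0.450 | 0.446 |

In each row $\kappa_df_d>\Gamma_d$, so (16) holds. This proves Theorem 3, and with it Theorem 1. ∎

## 6. Proof of Theorem 2

We use the transverse scaling of [IKN] and add a second-order condition.

**Lemma 10.** *Let $d\ge2$, let (1) be intercritical, and suppose $L^*<S_\omega^*$. Then there is $f\in\mathcal W$ with $S_\omega(f)\le L^*$ such that*
$$b+c=\frac{d-1}dN,\qquad \zeta:=\frac b{b+c}\le\frac{2(1-2s_c)}{d-2s_c}.$$

*Proof.* Let $f_1$ be the second function in Lemma 4, and put $f_\lambda(x)=\lambda^{(d-1)/2}f_1(x_1,\lambda x_\perp)$. With $a=\frac{4(d-1)}{d-2s_c}$,
$$\psi(\lambda):=\tfrac12\lambda\,\partial_\lambda S_\omega(f_\lambda)=\lambda^2b(f_1)+\lambda^4c(f_1)-\tfrac{d-1}d\lambda^aN(f_1),$$
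and $\psi(1)\le0$.

If $\psi\le0$ on $[1,\lambda]$, the action stays at most $L^*$ on this interval. By (2), $K$ cannot vanish there, so $f_\lambda\in\mathcal W$. Since $\mathcal W$ is bounded and $D(f_\lambda)\to\infty$, there is a largest such $\lambda$. At that value $\psi=0$ and $\psi'\ge0$.

For $f=f_\lambda$ these conditions read $b+c=\frac{d-1}dN$ and $2b+4c\ge a(b+c)$. The latter is the stated bound on $\zeta$. ∎

Since $b>0$, Lemma 10 already gives $L^*=S_\omega^*$ for $s_c\ge\frac12$, as in [IKN]. Now let $d\ge11$ and $s_c<\frac12$, and suppose $L^*<S_\omega^*$.

By (11), the bound $\sigma_\perp^2\le cM$ and homogeneity, every nonzero function satisfies $\Lambda^{d/2}\le B_d\,b\,c^{(d-2)/2}$. Apply this and Lemma 5 to the function in Lemma 10. Since $d(p-1)/4>2$, we get
$$1\le\Big(\frac{L^*}{S_\omega^*}\Big)^2B_d'\;d\zeta\,(1-\zeta)^{(d-2)/2},\qquad B_d':=\frac{B_d}d\Big(1-\frac1d\Big)^{d/2}.\tag{23}$$

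We claim that $B_d'\le7.2$. The remainder in Stirling's formula is decreasing, so $\Gamma(n)^2/\Gamma(n/2)^2\le2^{n-1}n^ne^{-n}$. Hence
$$B_d'\le\frac\pi{12}\,e^{1-d}\Big(\frac d{d-3}\Big)^{d-1}\Big[\Big(1+\frac2d\Big)\Big(1-\frac1d\Big)\Big]^{d/2}\Big(1+\frac4d\Big)^{d^2/4}\mu^{d-5}.$$
The logarithms of the last four factors are at most
$$3-\frac3{2d}+\frac3{d-3},\qquad\frac12-\frac1d,\qquad d-2+\frac{16}{3d},\qquad\frac{4(d-5)}{(d-1)(d+3)}.$$
These follow from the trapezoid bound for $\int dx/x$ and from Taylor bounds for $\log(1+x)$. Summing,
$$\log B_d'\le\log\frac\pi{12}+\frac52+\frac{17}{6d}+\frac3{d-3}+\frac{4(d-5)}{(d-1)(d+3)} .$$
The right side decreases for $d\ge11$, and at $d=11$ it is less than $1.965<\log7.2$. This proves the claim.

*Part 1.* If $s_c\ge0.47$, Lemma 10 gives $d\zeta\le0.12\,\frac d{d-1}\le0.132$. Since $7.2\cdot0.132<1$, this contradicts (23). So $L^*=S_\omega^*$.

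*Part 2.* For all $\zeta\in[0,1]$,
$$d\zeta(1-\zeta)^{(d-2)/2}\le2(1-2/d)^{(d-2)/2}\le2(9/11)^{9/2}<0.811.$$
Since $7.2\cdot0.811<(5/2)^2$, (23) gives $L^*>\frac25S_\omega^*$. Proposition A then gives scattering.

*Part 3.* Let $L_G^*$ be the threshold defined like $L^*$, but using only $G$-invariant data. The theorem of Komada and Masaki, as stated in [K, Theorem 1.9 and Remarks 1.10–1.11], gives
$$L_G^*\ge\min\Big\{S_\omega^*,\ \big(\inf_{|x|=1}\#Gx\big)L^*\Big\}.$$
By part 2, $3L^*>S_\omega^*$. Hence $L_G^*\ge S_\omega^*$. ∎

## 7. Theorem 3 fails in very large dimensions

Let $0\le s_c\le\frac12$. By (11), $\mathcal C\le B_d^{2/d}\mathcal G_d$, and $B_d=O(d)$ by §6. So the centred real Gaussian $\phi$ with $M(\phi)=D(\phi)=1$ satisfies $\Lambda(\phi)\to1$ as $d\to\infty$. It also has $\|\nabla\phi\|_2^2+2\|\partial_1\phi\|_2^2\to1$.

Consider
$$u=e^{iXx_1}\phi(x)+e^{iYx_1}\lambda^{d/2}\phi(\lambda x),\qquad X=\tfrac1{30},\quad Y=\tfrac15 .$$
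As $\lambda\to0$, we have $M(u)\to2$ and $\Lambda(u)\to2^{1-1/\theta}\Lambda(\phi)$. Letting first $\lambda\to0$ and then $d\to\infty$, we find $\Lambda(u)\to1$, whereas
$$T(u)\to1+2X^2+X^4+Y^4-\tfrac12(X+Y)(X+X^3+Y^3)<0.999 .$$
Thus $\Lambda\le T$ is false for all sufficiently large $d$. This does not disprove scattering under (3) in those dimensions, but it shows that a proof there cannot rest on this inequality.

## References

[B] W. Beckner, *Inequalities in Fourier analysis*, Ann. of Math. 102 (1975).

[D] V. D. Dinh, *Dynamics of radial solutions for the focusing fourth-order nonlinear Schrödinger equations*, Nonlinearity 34 (2021).

[G] Q. Guo, *Scattering for the focusing $L^2$-supercritical and $\dot H^2$-subcritical biharmonic NLS equations*, Comm. Partial Differential Equations 41 (2016).

[IKN] T. Inui, K. Komada, K. Nishimura, *Scattering of non-radial solutions for the fourth-order Schrödinger equation with $\dot H^{1/2}$-critical and supercritical nonlinearity*, arXiv:2610.05802.

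[K] K. Komada, *Scattering of group-invariant solutions below the ground state for the fourth-order NLS*, arXiv:2609.33381.

[N] B. Sz.-Nagy, *Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung*, Acta Sci. Math. (Szeged) 10 (1941).

[P] B. Pausader, *Scattering for the defocusing beam equation in low dimensions*, Indiana Univ. Math. J. 59 (2010).

[PS] B. Pausader, S. Shao, *The mass-critical fourth-order Schrödinger equation in high dimensions*, J. Hyperbolic Differ. Equ. 7 (2010); arXiv:0906.1547.

[T] G. Talenti, *Best constant in Sobolev inequality*, Ann. Mat. Pura Appl. 110 (1976).
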